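\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Th}{\boldsymbol{\Theta}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\card}{\mathrm{Card}}

\title{Exact Minimax Rates for Stein Block Thresholding\\ over Decomposition Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate of estimation, logarithmic factors included, over the coefficient balls $\Th^s_{p,q}(M)$ attached to curvelet-type decomposition spaces, in which the number of subbands grows with the scale. Chesneau, Fadili and Starck bounded the risk of Stein block thresholding over these balls for $q\le p\wedge2$, and asked whether this restriction can be relaxed. Under their noise assumptions, we find the exact order of this risk for all $0<p,q\le\infty$ and all $s$ allowing uniformly consistent estimation. The exponent depends on $q$: their bound improves by a power of $n$ when $q<2$, and it fails when $q>2$. In one zone their estimator misses the Gaussian minimax rate by a logarithmic factor. We prove that no estimator avoids this factor under their assumptions alone. Under a sub-Gaussian frame bound, we remove it by forming the blocks from the ranks of the coefficients. The lower bounds extend to redundant tight frames. For Gaussian denoising with a well-conditioned covariance, we also show that one estimator attains the exact minimax constant over all these balls.
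\end{abstract}

\section{Introduction}

Suppose that a function $f$ on $[0,1]^d$, for instance an image, is observed through
\begin{equation}\label{reg}
Y_{\bf i}=f({\bf i}/n)+\epsilon_{\bf i},\qquad {\bf i}\in\{1,\dots,n\}^d,
\end{equation}
with independent centered errors. Expanding the data in a basis or a frame turns \eqref{reg} into the problem of estimating a sequence of coefficients, and regularity of $f$ into a bound on a weighted norm of that sequence. Two questions then arise. How small can the worst-case quadratic risk be under such a bound? Can a shrinkage rule reach this risk without knowing the bound? We answer both for the sequence model of \cite{CFS}, which covers wavelets as well as directional systems such as curvelets.

\subsection{The one-dimensional case}
For wavelets and Besov balls the answers are known. The minimax risk is studied in \cite{DJ}. Block thresholding \cite{HKP} avoids, when $p\ge2$, the logarithmic loss of the universal threshold. Its James--Stein version, the BlockJS of Cai \cite{Cai}, is rate optimal for $p\ge2$ and within a logarithmic factor for $p<2$. The latter factor is removed by complexity penalties \cite{BM}, or by a data-driven block size and threshold \cite{CZ}. In white noise, Zhang \cite{Zhang} attains the exact minimax constant adaptively. The result closest to ours is due to Johnstone and Paul \cite{JP}. For correlated Gaussian noise whose variance may grow with the scale, they obtain the exact adaptive rates in the dense, sparse and critical zones.

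\subsection{The multi-dimensional case}
Isotropic wavelets have a bounded number of subbands per scale, and behave as in dimension one. Curvelets, which are nearly minimax for images with smooth edges \cite{CD}, have about $2^{j/2}$ subbands at scale $j$. The corresponding smoothness spaces are decomposition spaces \cite{BN}, whose norms are $\ell_p$ within a subband and $\ell_q$ across subbands and scales. Chesneau, Fadili and Starck \cite{CFS} extended BlockJS to this setting and proved an upper bound for $q\le p\wedge2$, with no lower bound. Their sequel \cite{CFS2} treats deconvolution over Besov balls.

A single scale of such a space is a finite-dimensional mixed-norm ball. Entropy numbers of these balls are computed in \cite{MU}. Minimax rates for matrices that are sparse both between and within columns appear in \cite{AG} and, for mixed norms with exponents at most one, in \cite{LZY}. We are not aware of earlier work giving the minimax rate over the multiscale balls of \cite{CFS}, for general $p$ and $q$, when the number of subbands is unbounded.

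\subsection{Contributions}
All our rates are expressed through one index $\tau$, the zero of an explicit piecewise affine function.
\begin{itemize}
\item Theorem \ref{T1} gives the exact order of the maximal risk of BlockJS under the assumptions of \cite{CFS}, for all $p$, $q$ and all admissible $s$. It also shows that no estimator has a better guarantee under those assumptions.
\item Theorem \ref{T2} gives the exact Gaussian minimax rate over the same range. A Stein block estimator whose blocks are defined by ranks attains it adaptively, even for dependent sub-Gaussian noise. The rates of \cite{JP} are the case of one subband per scale.
\item Theorem \ref{T3} gives adaptation to the exact constant in a range that contains every denoising case. This carries the exact adaptivity of \cite{Zhang} over to decomposition spaces and correlated noise, though with an estimator of theoretical interest only.
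\item Theorem \ref{T4} proves the same rates for function estimation with a redundant frame, where the covariance of the coefficients is singular.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{S2} recalls the setting and the theorem of \cite{CFS}. Section \ref{S3} contains the new estimator and the main results. Section \ref{S4} applies them to frames and curvelets, and Section \ref{S5} lists what is left open. The proofs are in the appendix.

\section{The multi-dimensional BlockJS}\label{S2}

Fix $r\in[1,d]$, $\delta\ge0$, $\upsilon\in[0,1]$, $c_*\ge1$ and $\mu_1,\dots,\mu_d>0$, and put $d_*=\sum_i\mu_i$. At scale $j$, the subbands are indexed by $B_j=\{1,\dots,\lfloor c_*2^{\upsilon j}\rfloor\}$ and the positions by $D_j=\prod_{i=1}^d\{0,\dots,\lfloor2^{\mu_ij}\rfloor-1\}$. We write
\[
\varepsilon=n^{-r/2},\quad \sigma_j=\varepsilon2^{\delta j/2},\quad \Lambda=\log n,\quad
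m_j=\card(B_j)\asymp2^{\upsilon j},\quad N_j=\card(D_j)\asymp2^{d_*j}.
\]
Throughout, $n$ is large and $\|\cdot\|$ is the $\ell_2$ norm. The positive constants $c$, $C$, and those implicit in $\asymp$, depend only on the fixed parameters of the model, the ball and the estimator. The observations are
\begin{equation}\label{model}
y_{j,\ell,{\bf k}}=\theta_{j,\ell,{\bf k}}+\varepsilon z_{j,\ell,{\bf k}},\qquad 0\le j\le J,\quad \ell\in B_j,\quad {\bf k}\in D_j .
\end{equation}
The risk $R(\widehat\theta,\theta)=\E\|\widehat\theta-\theta\|^2$ involves all scales $j\ge0$, observed or not. Let $\theta_{j,\ell}=(\theta_{j,\ell,{\bf k}})_{{\bf k}\in D_j}$ and $a=s+d_*/2-d_*/p$. For $0<p,q\le\infty$, the parameter set is
\[
\Th=\Th^s_{p,q}(M)=\{\theta:\ |\theta|_{s,p,q}\le M\},\qquad
|\theta|_{s,p,q}=\Big(\sum_{j\ge0}\sum_{\ell\in B_j}\big(2^{aj}\|\theta_{j,\ell}\|_p\big)^q\Big)^{1/q},
\]
with suprema for infinite exponents. The minimax risk is $\mathcal R_n(\Th)=\inf_{\widehat\theta}\sup_{\theta\in\Th}R(\widehat\theta,\theta)$, where $\widehat\theta$ may depend on the law of the noise.

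Let $L=\lfloor(r\log n)^{1/d}\rfloor$, $b=L^d\asymp\Lambda$ and $j_0=\lfloor(\log_2L)/\min_i\mu_i\rfloor$. The grid of side $L$ cuts $D_j$ into a family $\mathcal U_j$ of blocks. Incomplete cells at the boundary are counted as blocks, so that $\mathcal U_j$ is a partition. Each block has at most $b$ points, and
\begin{equation}\label{count}
N_j/b\le\card(\mathcal U_j)\le CN_j/b\qquad(j\ge j_0).
\end{equation}
Denote the Stein rule by $S_t(v)=(1-t^2/\|v\|^2)_+\,v$, with $S_t(0)=0$. The BlockJS estimator $\widehat\theta^*$ equals $y$ for $j<j_0$, equals $0$ for $j>J$, and is otherwise given by
\[
\widehat\theta^*_{j,\ell,U}=S_{t_j}(y_{j,\ell,U}),\qquad t_j^2=\lambda_*b\sigma_j^2,\quad U\in\mathcal U_j .
\]
The assumptions of \cite{CFS} are that, for positive constants $\lambda_*,Q_1,Q_2$,
\begin{itemize}
\item[(A1)] $\E\|z_{j,\ell}\|^2\le Q_12^{j(d_*+\delta)}$ for all $j\le J$ and $\ell\in B_j$;
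\item[(A2)] $\displaystyle\sum_{j=j_0}^J\sum_{\ell\in B_j}\sum_{U\in\mathcal U_j}\E\Big(\|z_{j,\ell,U}\|^2\ind{\|z_{j,\ell,U}\|^2>\lambda_*2^{\delta j}b/4}\Big)\le Q_2$.
\end{itemize}
Put $D=d_*+\delta+\upsilon$. In \cite{CFS} only the scales up to $J_*=\lfloor(r/D)\log_2n\rfloor$ are used, which corresponds to $J=J_*$. We allow any $J=J(n)$ with $j_0\le J\le\Lambda^2$.

\begin{theorem}[{\cite[Theorem 3.1]{CFS}}]\label{T0}
Let $J=J_*$ and assume (A1) and (A2). Then
\[
\sup_{\theta\in\Th}R(\widehat\theta^*,\theta)\le C
\begin{cases}
n^{-2sr/(2s+D)},& q\le2\le p,\\
(\log n/n)^{2sr/(2s+D)},& q\le p<2,\ \ sp>d_*\vee(1-p/2)D .
\end{cases}
\]
When $\upsilon=0$, no condition on $q$ is needed.
\end{theorem}

\section{Exact rates and the ranked BlockJS}\label{S3}

\subsection{Assumptions on the noise sequence}
Assumption (A2) controls the noise on sets of about $\log n$ coefficients. We shall also use two conditions of a global nature, with constants $Q,Q_0>0$ independent of $n$.
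\begin{itemize}
\item[(S)] For all $j\le J$, $\ell\in B_j$ and $v\in\mathbb R^{D_j}$, \ $\E\exp\langle v,z_{j,\ell}\rangle\le\exp(Q2^{\delta j}\|v\|^2/2)$.
\item[(G)] The vector $z$ is centered Gaussian, with a known covariance $\Sigma$ such that $Q_0\Delta\preceq\Sigma\preceq Q\Delta$. Here $\Delta$ is diagonal, with entries $2^{\delta j}$ at scale $j$.
\end{itemize}
Clearly (G) implies (S). Condition (S) allows singular covariances and any dependence between subbands. It holds with $\delta=0$ for the coefficients of independent, uniformly sub-Gaussian errors in any frame whose upper frame bound does not grow with $n$.

\subsection{The smoothness space and its critical index}
For $0\le x\le2$, let
\begin{equation}\label{psi}
\psi(x)=d_*(1-x/p)_++\upsilon(1-x/q)_++\delta(1-x/2)-ax,
\end{equation}
and set
\[
\gamma=-\psi(2)/2=s-d_*(1/p-1/2)_+-\upsilon(1/2-1/q)_+,\qquad T_n=2^{-2\gamma J}.
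\]
The term $T_n$ is the cost of the unobserved scales. Our only condition on the ball is $\gamma>0$. It is necessary, since \eqref{taillow} below shows that $\mathcal R_n(\Th)$ does not tend to zero when $\gamma\le0$.

If $\gamma>0$, then $a>0$, so $\psi$ decreases strictly from $\psi(0)=D$ to $\psi(2)<0$. Let $\tau\in(0,2)$ be its zero. As $\psi$ is the maximum of four decreasing affine functions,
\begin{equation}\label{tau}
\tau=\max_{d'\in\{0,d_*\},\ \upsilon'\in\{0,\upsilon\}}\ \frac{\delta+d'+\upsilon'}{a+\delta/2+d'/p+\upsilon'/q}.
\end{equation}
The four terms correspond to signals occupying one position or all positions, in one subband or in all subbands. With $\alpha=1-\tau/2$, define
\begin{equation}\label{rates}
\rho_n=n^{-r\alpha}\times
\begin{cases}
1,&\tau<p,\\
(\log n)^{\alpha+(1-p/q)_+},&\tau=p,\\
(\log n)^{\alpha},&\tau>p,
\end{cases}
\qquad
\rho_n^*=\rho_n\times
\begin{cases}
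(\log n)^{\tau(1/p-1/2)},&\tau<p<2,\\
1,&\text{otherwise.}
\end{cases}
\end{equation}
We call the three cases of $\rho_n$ dense, critical and sparse. We have $T_n\le\rho_n$ as soon as $2\gamma J\ge r\alpha\log_2n$. For $J=\lfloor\Lambda^2\rfloor$, this holds eventually for every ball.

\subsection{Ranked block estimator}
In each subband, rank the positions by decreasing $|y_{j,\ell,{\bf k}}|$, breaking ties by a fixed rule. For $0\le i\le\log_2N_j$, let $V_i$ be the set of positions whose rank lies in $[2^i,2^{i+1})$. Fix $\lambda>48+32(\delta+\upsilon)/d_*$. The \emph{ranked BlockJS} $\widetilde\theta$ is zero for $j>J$, and for $0\le j\le J$ it is given by
\begin{equation}\label{ranked}
\widetilde\theta_{j,\ell,V_i}=S_{t_{j,i}}(y_{j,\ell,V_i}),\qquad t_{j,i}^2=\lambda Q\sigma_j^2\,2^i\log(eN_j/2^i).
\end{equation}
It requires one sort per subband and does not involve $s,p,q$ or $M$. The idea of letting thresholds decrease with the rank, at this speed, comes from complexity penalization \cite{BM,JP}, false discovery rate thresholding \cite{ABDJ} and SLOPE \cite{SC}.

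\subsection{Minimax theorems}
We begin with the estimator and the assumptions of Theorem \ref{T0}.

\begin{theorem}\label{T1}
Let $0<p,q\le\infty$ and $\gamma>0$.
\begin{itemize}
\item[(i)] For every noise satisfying (A1) and (A2),
\[
\sup_{\theta\in\Th}R(\widehat\theta^*,\theta)\asymp\rho_n^*+T_n .
\]
\item[(ii)] For any $\lambda_*,Q_1,Q_2>0$, there is a centered noise satisfying (A1) and (A2) for which $\mathcal R_n(\Th)\ge c(\rho_n^*+T_n)$.
\item[(iii)] There is a centered Gaussian noise, whose covariance on each block of scale $j$ has its spectrum in $[2^{\delta j},2^{\delta j+1}]$, with the following property. If $R(\widehat\theta,0)\le n^{-c_0}\rho_n^*$ for some fixed $c_0>0$, then $\sup_{\theta\in\Th}R(\widehat\theta,\theta)\ge c\rho_n^*$, where $c$ also depends on $c_0$.
\end{itemize}
\end{theorem}

The noise in (iii) belongs to the Gaussian class of \cite[Proposition 3.1]{CFS}. Even in that class, therefore, an estimator that is polynomially faster over some smoother ball cannot improve on $\rho_n^*$. A bound on the noise over whole subbands changes the situation.

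\begin{theorem}\label{T2}
Let $0<p,q\le\infty$ and $\gamma>0$.
\begin{itemize}
\item[(i)] Under (S), \ $\sup_{\theta\in\Th}R(\widetilde\theta,\theta)\le C(\rho_n+T_n)$.
\item[(ii)] Under (G), \ $\mathcal R_n(\Th)\asymp\rho_n+T_n$.
\end{itemize}
\end{theorem}

Thus $\widetilde\theta$ is rate optimal over all the balls at once. When $T_n\le\rho_n$, BlockJS attains the same rate if and only if we are outside the zone $\tau<p<2$.

\begin{remark}[Comparison with Theorem \ref{T0}]\label{compare}
Let $\upsilon>0$ and $J=J_*$. Let $s,p$ satisfy the conditions of Theorem \ref{T0}, but leave $q$ free. The exponent in that theorem is $r(1-\tau_0/2)$ with $\tau_0=2D/(2s+D)$, and the conditions give $\tau_0<p$. Hence
\[
\psi(\tau_0)=\upsilon\big[(1-\tau_0/q)_+-(1-\tau_0/2)\big],
\]
so $\tau-\tau_0$ has the sign of $q-2$ whenever $\gamma>0$. Moreover $T_n\asymp n^{-2r\gamma/D}$, and $\gamma/D>s/(2s+D)$ for $q\le2$. Indeed $\gamma=s$ if $p\ge2$, while for $p<2$
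\[
\gamma(2s+D)-sD=2s(s-d_*/p)+d_*\big(s-(1/p-1/2)D\big)>0 .
\]
This answers the question raised in the conclusion of \cite{CFS}. The bound of Theorem \ref{T0} holds for all $q\le2$ and is false for all $q>2$. For every $q<2$ it is too large by a power of $n$, so it is not the minimax rate there.
\end{remark}

\subsection{On the constant}
Under (G), the constant can be made optimal as well.

\begin{theorem}\label{T3}
Assume (G). There is an estimator $\widehat\theta^\sharp$, not depending on $s,p,q,M$, such that
\[
\sup_{\theta\in\Th}R(\widehat\theta^\sharp,\theta)=(1+o(1))\,\mathcal R_n(\Th)
\]
for every ball with $\gamma>0$ that satisfies
\begin{equation}\label{cond}
\tau<p,\qquad\text{or}\qquad \upsilon>0\ \text{ and }\ \tau<q .
\end{equation}
If $\delta=0$, every ball with $\gamma>0$ satisfies \eqref{cond}.
\end{theorem}

The construction uses Nemirovski's method of aggregation after a randomized splitting of the data \cite{Nem}. We add a scale-dependent penalty, and Theorem \ref{T2} shows that its cost is negligible under \eqref{cond}. Unlike $\widetilde\theta$, the estimator $\widehat\theta^\sharp$ is not a practical algorithm.

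\section{Application to image denoising}\label{S4}

\subsection{Redundant frames}
The coefficients of white noise in a redundant frame satisfy (S) but in general not (G), so the lower bound needs a separate argument. We work in the continuous counterpart of \eqref{reg},
\begin{equation}\label{wn}
dY({\bf x})=f({\bf x})\,d{\bf x}+\varepsilon\,dW({\bf x}),\qquad{\bf x}\in[0,1]^d .
\end{equation}
Let $(\varphi_\iota)$, $\iota=(j,\ell,{\bf k})$, be a real Parseval frame of $L^2([0,1]^d)$, and let $\mathcal F$ be the set of $f\in L^2$ with $(\langle f,\varphi_\iota\rangle)_\iota\in\Th$. The coefficients $y_\iota=\int\varphi_\iota\,dY$ follow \eqref{model}, and (S) holds with $\delta=0$ and $Q=1$.

\begin{theorem}\label{T4}
Let $0<p,q\le\infty$ and $\gamma>0$. The estimator $\widetilde f=\sum_\iota\widetilde\theta_\iota\varphi_\iota$ satisfies
\[
\sup_{f\in\mathcal F}\E\|\widetilde f-f\|_{L^2}^2\le C(\rho_n+T_n).
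\]
Suppose in addition that $\inf_\iota\|\varphi_\iota\|_{L^2}>0$ and that the Gram matrix of the frame is a bounded operator for $|\cdot|_{s,p,q}$. Then every estimator $\widehat f$ based on \eqref{wn} satisfies
\[
\sup_{f\in\mathcal F}\E\|\widehat f-f\|_{L^2}^2\ge c\rho_n .
\]
\end{theorem}

The hypothesis on the Gram matrix holds whenever analysis and synthesis are bounded between the sequence space and some function space. This is what a frame characterization in the style of \cite{BN} provides.

\subsection{Comparison for curvelets}
For curvelets, $r=d=2$, $d_*=3/2$, $\upsilon=1/2$ and $\delta=0$. The polynomial part of the rate is $n^{-(2-\tau)}$, with
\[
\tau=\max\Big\{\frac{6}{4s+3},\ \frac{8}{4s+3+2/q},\ \frac{2}{4s+3-6/p+2/q}\Big\}.
\]
In the following examples $J=J_*=\lfloor\log_2n\rfloor$, and $T_n$ is negligible.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
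$(s,p,q)$&Theorem \ref{T0}&BlockJS, exact order&Ranked BlockJS (minimax)\\\hline
$(2,2,1/2)$&$n^{-4/3}$&$n^{-16/11}$&$n^{-16/11}$\\
$(2,1,1)$&$(\log n/n)^{4/3}$&$n^{-18/13}(\log n)^{4/13}$&$n^{-18/13}$\\
$(3,2/3,2/3)$&$(\log n/n)^{3/2}$&$n^{-14/9}(\log n)^{4/9}$&$n^{-14/9}$\\
$(2,\infty,\infty)$&not covered&$n^{-14/11}$&$n^{-14/11}$\\
$(7,1/4,\infty)$&not covered&$n^{-12/7}(\log n)^{6/7}$&$n^{-12/7}(\log n)^{6/7}$\\\hline
\end{tabular}
\end{center}
The last row lies in the sparse zone, where the hardest signals have one large coefficient per orientation. This zone does not occur in wavelet denoising under quadratic loss, since $\delta=\upsilon=0$ forces $\tau<p$.

\section{Conclusion}\label{S5}
Over every ball $\Th^s_{p,q}(M)$ on which uniformly consistent estimation is possible, we have found the order of the Gaussian minimax risk and that of the risk of BlockJS. Ranking the coefficients before forming the blocks closes the gap between the two. Two points are not settled here. Theorem \ref{T3} leaves out the constant in inverse problems ($\delta>0$) for which \eqref{cond} fails. Also, the value of $\lambda$ in \eqref{ranked} is chosen to keep the proof short: we have neither optimized it nor tested it on images.

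\appendix
\section*{Appendix: Proofs}
For $\theta\in\Th$, put $M_j=2^{aj}(\sum_\ell\|\theta_{j,\ell}\|_p^q)^{1/q}$, so that $\|(M_j)_j\|_q\le M$. We repeatedly use
\[
\|v\|_x^x\le N^{(1-x/p)_+}\|v\|_p^x\qquad(v\in\mathbb R^N,\ 0<x<\infty,\ 0<p\le\infty).\tag{H}
\]
Since $n^{-r\alpha}=\varepsilon^{2-\tau}$ and $\tau>0$, any term $\varepsilon^2\Lambda^C$ is $o(\rho_n)$.

\section{Proof of Theorem \ref{T1}}
We rely on three lemmas, proved in Appendix \ref{AB}. The first is \cite[Lemma A.1]{CFS}, up to the constant.

\begin{lemma}\label{stein}
For all vectors $v,w$ and all $t>0$,
\[
\|S_t(v+w)-v\|^2\le9\min(\|v\|^2,t^2/4)+9\|w\|^2\ind{\|w\|>t/2}.
\]
\end{lemma}

The second sums bounds on single subbands over the ball. Fix $\nu>0$ so small that $[\tau-\nu,\tau+\nu]$ lies in $(0,2)$ and contains neither $p$ nor $q$, except possibly at its center. Let $X=\{\tau-\nu,\tau,\tau+\nu\}$ and $\chi=(1-\tau/q)_+\ind{\tau=p}$.

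\begin{lemma}\label{sum}
Let $\theta\in\Th$, and let $\eta=\eta_n$ satisfy $\log(1/\eta)\asymp\Lambda$. Suppose that
\[
0\le I_{j,\ell}\le C(1+j/\Lambda)\,(\eta2^{\delta j/2})^{2-x}N_j^{(1-x/p)_+}\|\theta_{j,\ell}\|_p^x\qquad\text{for all }x\in X .
\]
Then $\sum_{j,\ell}I_{j,\ell}\le C\eta^{2-\tau}\Lambda^\chi$.
\end{lemma}

The third supplies the hardest signals. A \emph{pattern} consists of a finite set $\mathcal J$ of scales and, for each $j\in\mathcal J$, integers $1\le u_j\le m_j$, $1\le k_j\le N_j$ and a height $h_j>0$. A sequence follows the pattern if, for each $j\in\mathcal J$, it has $k_j$ entries of modulus $h_j$ in each of the first $u_j$ subbands, and if it vanishes elsewhere. Its \emph{size} $|\theta|_{s,p,q}$ and its \emph{energy} $\|\theta\|^2$ are then
\[
\big\|(2^{aj}u_j^{1/q}k_j^{1/p}h_j)_{j\in\mathcal J}\big\|_q\qquad\text{and}\qquad\sum_{j\in\mathcal J}u_jk_jh_j^2 .
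\]

\begin{lemma}\label{pattern}
(a) There is a pattern of size at most $C$ and energy $\asymp\rho_n$, with $k_j\le N_j/2$ and $h_j^2\le C\sigma_j^2\log(2\lfloor N_j/k_j\rfloor)$.

(b) There is a sequence $\theta^\circ$, vanishing at the scales $j<j_0$, of size at most $C$ and energy $\asymp\rho_n^*$, such that $\|\theta^\circ_{j,\ell,U}\|^2\le b\sigma_j^2$ for every block.
\end{lemma}

\paragraph{The unobserved scales.}
Applying (H) with $x=2$ to positions and then to subbands gives $\sum_\ell\|\theta_{j,\ell}\|^2\le C2^{j\psi(2)}M_j^2$. With $\Pi_i$ the projection on the scales $j\le i$, it follows that
\begin{equation}\label{tailup}
\sup_{\theta\in\Th}\|\theta-\Pi_i\theta\|^2\le C2^{-2\gamma i}.
\end{equation}
Conversely, take the single scale $j=J+1$. Let $u_j=m_j$ if $q>2$ and $u_j=1$ otherwise, and let $k_j=N_j$ if $p>2$ and $k_j=1$ otherwise. Choose $h_j$ so that the size is $M$. The energy is $M^22^{-2aj}u_j^{1-2/q}k_j^{1-2/p}\asymp T_n$. A sequence following this pattern and its opposite give the same data. Hence, for every noise and whatever the sign of $\gamma$,
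\begin{equation}\label{taillow}
\mathcal R_n(\Th)\ge cT_n .
\end{equation}

\paragraph{The upper bound in (i).}
By (A1), the scales $j<j_0$ contribute at most $C\varepsilon^22^{Dj_0}\le\varepsilon^2\Lambda^C$. Lemma \ref{stein}, (A2) and \eqref{tailup} then give
\[
R(\widehat\theta^*,\theta)\le C\sum_{j\ge j_0}\sum_\ell I^*_{j,\ell}+CT_n+o(\rho_n),\qquad
I^*_{j,\ell}=\sum_{U\in\mathcal U_j}\min(\|\theta_{j,\ell,U}\|^2,b\sigma_j^2).
\]
Let $0<x\le2$. We bound each minimum by a geometric mean, apply (H) within blocks and across blocks, and use \eqref{count}:
\begin{align*}
I^*_{j,\ell}&\le(b\sigma_j^2)^{1-x/2}\,b^{x(1/2-1/p)_+}\sum_U\|\theta_{j,\ell,U}\|_p^x\\
&\le C\sigma_j^{2-x}\,b^{e(x)}N_j^{(1-x/p)_+}\|\theta_{j,\ell}\|_p^x,
\end{align*}
where $e(x)=1-x/2+x(1/2-1/p)_+-(1-x/p)_+$. Put $\vartheta=(1/p-1/2)_+$. Then $e(x)=x\vartheta$ for $x\le p$ and $e(x)=1-x/2$ for $x\ge p$. In both cases $e(x)\le1-x/2$.

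If $\tau\ge p$, Lemma \ref{sum} with $\eta=\varepsilon\sqrt b$ bounds $\sum I^*_{j,\ell}$ by $C(\varepsilon^2b)^\alpha\Lambda^\chi\asymp\rho_n^*$.

If $\tau<p$, every $x\in X$ is smaller than $p$, and $\varepsilon^{2-x}b^{x\vartheta}=b^{2\vartheta}(\varepsilon b^{-\vartheta})^{2-x}$. We apply Lemma \ref{sum} to $b^{-2\vartheta}I^*_{j,\ell}$ with $\eta=\varepsilon b^{-\vartheta}$, and get $\sum I^*_{j,\ell}\le C\varepsilon^{2-\tau}b^{\tau\vartheta}\asymp\rho_n^*$.

\paragraph{The lower bound in (i).}
In the rest of this proof, $\theta=c_1\theta^\circ$ with $\theta^\circ$ from Lemma \ref{pattern}. The constant $c_1>0$ is small enough that $\theta\in\Th$ and $c_1^2\le\lambda_*/4$. Thus $\|\theta_{j,\ell,U}\|\le t_j/2$ for each block. On an observed block, either $\varepsilon\|z_{j,\ell,U}\|\le t_j/2$ and the estimate is zero, or the event in (A2) occurs and $\|\theta_{j,\ell,U}\|\le\varepsilon\|z_{j,\ell,U}\|$. The estimate is also zero on unobserved blocks. Therefore
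\[
R(\widehat\theta^*,\theta)\ge\|\theta\|^2-Q_2\varepsilon^2\ge c\rho_n^* .
\]
Together with \eqref{taillow}, this proves (i).

\paragraph{The lower bound in (ii).}
Let $z=\xi\,\Pi_J\theta/\varepsilon$, where $\xi$ is a uniform random sign. The sum in (A2) is zero. By \eqref{count}, $\|z_{j,\ell}\|^2\le Cc_1^22^{\delta j}N_j$, so (A1) holds once $c_1$ is small. Under each of the parameters $\pm\theta$, we have $y=0$ with probability at least $1/2$. The average of the two risks is thus at least $\|\theta\|^2/2$, and \eqref{taillow} completes the proof.

\paragraph{The lower bound in (iii).}
We use the change of measure behind the constrained risk inequality of Brown and Low \cite{BL}. Let
\[
z=g+\xi\,\Pi_J\theta^\circ/(\varepsilon\sqrt b),
\]
with $g\sim\mathcal N(0,\Delta)$ and $\xi\sim\mathcal N(0,1)$ independent. On a block, the covariance is $2^{\delta j}$ times the identity plus a positive semidefinite matrix of norm at most $2^{\delta j}$, as required.

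Passing from the parameter $0$ to $\theta=c_1\theta^\circ$ amounts to shifting $\xi$ by $c_1\sqrt b$. The likelihood ratio of this shift has second moment $e^{c_1^2b}\le n^{rc_1^2}$. Let $A=\{\|\widehat\theta\|\ge\|\theta\|/2\}$. The Cauchy--Schwarz and Markov inequalities give
\[
\PP_\theta(A)^2\le n^{rc_1^2}\,\PP_0(A)\le4n^{rc_1^2}R(\widehat\theta,0)/\|\theta\|^2\le Cn^{rc_1^2-c_0}.
\]
Choose $c_1$ with $rc_1^2<c_0$. Then $\PP_\theta(A)\to0$, and $R(\widehat\theta,\theta)\ge\|\theta\|^2/8$ for large $n$. \qed

\section{Proofs of Lemmas \ref{stein}, \ref{sum} and \ref{pattern}}\label{AB}

\paragraph{Proof of Lemma \ref{stein}.}
Since $\|S_t(v+w)-(v+w)\|\le t$, the error is at most $t+\|w\|$. If $\|w\|>t/2$, this is at most $3\|w\|$. If $\|w\|\le t/2<\|v\|$, it is at most $3t/2$. If both norms are at most $t/2$, the estimate is zero and the error is $\|v\|$. \qed

\medskip
In the next two proofs, $-\kappa$ and $-\kappa'$ are the right and left slopes of $\psi$ at $\tau$. We have $\kappa'\ge\kappa>0$, with $\kappa'=\kappa$ unless $\tau\in\{p,q\}$. From \eqref{psi} and $\psi(\tau)=0$,
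\begin{equation}\label{kappa}
\kappa=a+\frac\delta2+\frac{d_*}p\ind{\tau<p}+\frac\upsilon q\ind{\tau<q},\qquad
\tau\kappa=\delta+d_*\ind{\tau<p}+\upsilon\ind{\tau<q}.
\end{equation}

\paragraph{Proof of Lemma \ref{sum}.}
By (H), $\sum_\ell\|\theta_{j,\ell}\|_p^x\le m_j^{(1-x/q)_+}2^{-ajx}M_j^x$. Hence
\begin{equation}\label{level}
\sum_\ell I_{j,\ell}\le C(1+j/\Lambda)\,\eta^{2-x}2^{j\psi(x)}M_j^x,\qquad x\in X .
\end{equation}
By the choice of $\nu$, $\psi(\tau-\nu)=\nu\kappa'$ and $\psi(\tau+\nu)=-\nu\kappa$. Define real numbers $j_1\le j_2\le C\Lambda$ by $2^{\kappa'j_1}=2^{\kappa j_2}=1/\eta$.

For $j\le j_1$ we take $x=\tau-\nu$, and \eqref{level} is at most $C\eta^{2-\tau}2^{-\nu\kappa'(j_1-j)}$. For $j\ge j_2$ we take $x=\tau+\nu$, and it is at most $C\eta^{2-\tau}(1+j-j_2)2^{-\nu\kappa(j-j_2)}$. These two ranges contribute at most $C\eta^{2-\tau}$.

The range $j_1<j<j_2$ is empty unless $\tau\in\{p,q\}$, in which case $(1-\tau/q)_+=\chi$. There we take $x=\tau$ and apply (H) to at most $C\Lambda$ scales:
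\[
\sum_{j_1<j<j_2}\sum_\ell I_{j,\ell}\le C\eta^{2-\tau}\sum_{j_1<j<j_2}M_j^\tau\le C\eta^{2-\tau}\Lambda^{(1-\tau/q)_+}.
\]
The lemma follows. \qed

\paragraph{Proof of Lemma \ref{pattern}.}
In all cases, let $u_j=m_j$ if $\tau<q$ and $u_j=1$ otherwise. Put $j(\eta)=\lfloor\kappa^{-1}\log_2(1/\eta)\rfloor$. Sizes and energies are computed from \eqref{kappa}.
\begin{itemize}
\item[(P1)] For $\tau<p$, take the single scale $j=j(\varepsilon)$, with $k_j=\lfloor N_j/2\rfloor$ and $h_j=\sigma_j$. The size is $\asymp\varepsilon2^{\kappa j}\asymp1$, and the energy is $\asymp\varepsilon^22^{\tau\kappa j}\asymp\rho_n$.
\item[(P2)] For $\tau>p$, or $\tau=p\ge q$, take $j=j(\varepsilon\sqrt b)$, with $k_j=1$ and $h_j=\sigma_j\sqrt b$. The size is $\asymp\varepsilon\sqrt b\,2^{\kappa j}\asymp1$, and the energy is $\asymp\varepsilon^2b\,2^{\tau\kappa j}\asymp\rho_n$.
\item[(P3)] For $\tau=p<q$, we spread the signal over many scales, as is usual in a critical zone (compare \cite{JP}). Put $\zeta=\varepsilon\sqrt b\,\Lambda^{1/q}$ and
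\[
\mathcal J=\{j:\ 2^{\kappa j}\le1/\zeta\le2^{(\kappa+d_*/(2p))j}\},\qquad k_j=\lfloor(\zeta2^{\kappa j})^{-p}\rfloor,\qquad h_j=\sigma_j\sqrt b .
\]
Then $\card(\mathcal J)\asymp\Lambda$ and $1\le k_j\le2^{d_*j/2}$. At each scale, $2^{aj}u_j^{1/q}k_j^{1/p}h_j\asymp\Lambda^{-1/q}$, so the size is $\asymp1$. Each scale has energy $\asymp\varepsilon^2b\,\zeta^{-p}$, so the total energy is $\asymp(\varepsilon^2b)^{1-p/2}\Lambda^{1-p/q}\asymp\rho_n$.
\item[(P4)] For $\tau<p<2$, take $j=j(\varepsilon b^{1/2-1/p})$, with $k_j=\lfloor N_j/b\rfloor$ and $h_j=\sigma_j\sqrt b$. The size is $\asymp\varepsilon b^{1/2-1/p}2^{\kappa j}\asymp1$, and the energy is $\asymp\varepsilon^22^{\tau\kappa j}\asymp\rho_n^*$.
\end{itemize}
All the scales used are $\asymp\Lambda$, hence larger than $j_0$. In (P2) and (P3) we have $\log(N_j/k_j)\asymp\Lambda\asymp b$. So (P1)--(P3) prove (a).

For (b), use (P1) if $p\ge2$. Otherwise use whichever of (P2)--(P4) applies. In those three patterns $k_j\le N_j/b$, so by \eqref{count} the nonzero entries can be placed in distinct blocks. \qed

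\section{Proof of Theorem \ref{T2}}\label{AC}
For $v\in\mathbb R^N$, let $v_{(1)}\ge\dots\ge v_{(N)}$ be the ordered moduli of its entries. Put $H(k)=k\log(eN/k)$ and $H(0)=0$; this function increases on $[0,N]$. Define
\[
I(v,\sigma)=\min_{0\le k\le N}\Big\{\sum_{i>k}v_{(i)}^2+\sigma^2H(k)\Big\}.
\]
This is the benchmark reached by penalized least squares in Gaussian noise \cite{BM,JP}. The next lemma, proved in Appendix \ref{AD}, shows that ranked Stein blocks reach it too.

\begin{lemma}\label{oracle}
Let $y=v+w\in\mathbb R^N$, where $\E e^{\langle u,w\rangle}\le e^{\sigma^2\|u\|^2/2}$ for all $u\in\mathbb R^N$. Let $\widetilde v$ apply $S_{t_i}$ to the $i$th rank block $V_i$ of $y$, with $t_i^2=\lambda\sigma^2H(2^i)$, $\lambda=48+32K$ and $K>0$. Then
\[
\E\|\widetilde v-v\|^2\le9(\lambda+48)\,I(v,\sigma)+27\sigma^2(1+\log_2N)N^{-K}.
\]
\end{lemma}

\paragraph{The upper bound.}
We apply Lemma \ref{oracle} to each subband, with $\sigma^2=Q\sigma_j^2$. Since $Kd_*>\delta+\upsilon$, the remainders sum to at most $C\varepsilon^2$. In view of \eqref{tailup}, it remains to bound the sum of the $I_{j,\ell}=I(\theta_{j,\ell},\sqrt Q\sigma_j)$.

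We claim that, for $0<x\le2$,
\begin{equation}\label{lorentz}
I(v,\sigma)\le\sum_{i=1}^Nv_{(i)}^x\big(\sigma^2\log(eN/i)\big)^{1-x/2}.
\end{equation}
Let $k$ be the largest index with $v_{(k)}^2\ge\sigma^2\log(eN/k)$, and $k=0$ if there is none. For $i>k$, the $i$th term on the right is at least $v_{(i)}^2$. For $i\le k$, it is at least the $k$th term, hence at least $\sigma^2\log(eN/k)$. This proves \eqref{lorentz}.

If $\tau<p$, every $x\in X$ is smaller than $p$. We have $v_{(i)}\le i^{-1/p}\|v\|_p$ and
\[
\sum_{i\le N}i^{-x/p}\log(eN/i)\le N^{1-x/p}\int_0^1t^{-x/p}\log(e/t)\,dt\le CN^{1-x/p}.
\]
So \eqref{lorentz} gives $I_{j,\ell}\le C\sigma_j^{2-x}N_j^{1-x/p}\|\theta_{j,\ell}\|_p^x$. Lemma \ref{sum} with $\eta=\varepsilon$ yields $\sum I_{j,\ell}\le C\rho_n$.

If $\tau\ge p$, we use $\log(eN_j/i)\le C\Lambda(1+j/\Lambda)$ and (H) in \eqref{lorentz}. Lemma \ref{sum} then applies with $\eta=\varepsilon\sqrt\Lambda$, and yields $\sum I_{j,\ell}\le C(\varepsilon^2\Lambda)^\alpha\Lambda^\chi=C\rho_n$. This proves (i), and the upper bound in (ii).

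\paragraph{The lower bound.}
Under (G), $z$ has the law of a $\mathcal N(0,Q_0\Delta)$ vector plus an independent Gaussian vector. Removing the second vector and revealing all scales can only decrease a Bayes risk. We may thus assume that all coordinates are observed, with independent Gaussian errors of variance $Q_0\sigma_j^2$.

Take the pattern of Lemma \ref{pattern}(a). In each of its active subbands, fix $k_j$ disjoint cells of $K_j=\lfloor N_j/k_j\rfloor\ge2$ positions. Independently in each cell, place one entry $\pm c_1h_j$ with uniform sign and position. For small $c_1$, this prior is carried by $\Th$, and
\[
c_1^2h_j^2/(2Q_0\sigma_j^2)\le\tfrac14\log(2K_j).
\]
The left side is the Kullback divergence of each of the $2K_j$ hypotheses of a cell from pure noise, so it bounds the mutual information in that cell. The other cells are independent of this one. By Fano's inequality, any guess of the hypothesis is wrong with probability at least $1-1/4-\log2/\log(2K_j)\ge1/4$.

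The hypotheses are at least $\sqrt2c_1h_j$ apart, so the Bayes risk of the cell is at least $c_1^2h_j^2/8$. Summing over cells gives a Bayes risk of at least $c\rho_n$. With \eqref{taillow}, this proves (ii). \qed

\section{Proof of Lemma \ref{oracle}}\label{AD}

\paragraph{The noise term.}
Let $Z_k=\sigma^{-2}\max_{\card(A)=k}\|w_A\|^2$. If $\card(A)=k$ and $g$ is an independent standard Gaussian vector in $\mathbb R^A$, then
\[
\E e^{\|w_A\|^2/(4\sigma^2)}=\E e^{\langle g,w_A\rangle/(\sqrt2\sigma)}\le\E e^{\|g\|^2/4}=2^{k/2}.
\]
Since $\binom Nk\le e^{H(k)}$ and $k\le H(k)$, we get $\E e^{Z_k/4}\le e^{3H(k)/2}$. Jensen's inequality gives $\E Z_k\le6H(k)$. Also $x\ind{x>T}\le3e^{x/4-T/8}$ for $x\ge0$, so for $k\ge1$
\[
\E\big(Z_k\ind{Z_k>\lambda H(k)/4}\big)\le3e^{-KH(k)}\le3N^{-K}.
\]
Lemma \ref{stein} is deterministic, and therefore applies to the random blocks $V_i$. As $\|w_{V_i}\|^2\le\sigma^2Z_{2^i}$,
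\begin{equation}\label{split}
\E\|\widetilde v-v\|^2\le9\,\E F+27\sigma^2(1+\log_2N)N^{-K},\qquad F=\sum_i\min(\|v_{V_i}\|^2,t_i^2/4).
\end{equation}

\paragraph{The upper bound for $F$.}
We have $F\le\|v\|^2$, which handles $k=0$ in the definition of $I(v,\sigma)$. Fix $k\ge1$, and let $A$ and $\widehat A$ be the positions of the $k$ largest moduli of $v$ and of $y$. The blocks with $2^i>k$ do not meet $\widehat A$. For the others, the inequality $H(2^{i-m})\le2^{-m}(1+m)H(2^i)$ gives $\sum_{2^i\le k}H(2^i)\le4H(k)$. Hence
\[
F\le\lambda\sigma^2H(k)+\|v_{\widehat A^c}\|^2 .
\]
The sets $A\setminus\widehat A$ and $\widehat A\setminus A$ have the same cardinality, at most $k$, so $\|y_{A\setminus\widehat A}\|\le\|y_{\widehat A\setminus A}\|$. It follows that $\|v_{A\setminus\widehat A}\|\le\|v_{\widehat A\setminus A}\|+2\sigma\sqrt{Z_k}$, and then that $\|v_{\widehat A^c}\|^2\le2\|v_{A^c}\|^2+8\sigma^2Z_k$. Taking expectations,
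\[
\E F\le2\sum_{i>k}v_{(i)}^2+(\lambda+48)\sigma^2H(k).
\]
It remains to minimize over $k$ and to use \eqref{split}. \qed

\section{Proof of Theorem \ref{T3}}
If $\delta=0$ and \eqref{cond} failed, we would have $\psi(\tau)=-a\tau<0$. This proves the last assertion. Now assume \eqref{cond}. The identity $\gamma=\psi(\tau)/\tau-\psi(2)/2$ reads
\[
\gamma=\delta\Big(\frac1\tau-\frac12\Big)
+d_*\Big[\Big(\frac1\tau-\frac1p\Big)_+-\Big(\frac12-\frac1p\Big)_+\Big]
+\upsilon\Big[\Big(\frac1\tau-\frac1q\Big)_+-\Big(\frac12-\frac1q\Big)_+\Big].
\]
By \eqref{cond}, $\gamma>\delta(1/\tau-1/2)$. We can therefore fix $\beta>0$, used only in the analysis, such that
\begin{equation}\label{beta}
2\gamma\beta>2-\tau,\qquad\delta\beta<\tau .
\end{equation}

\paragraph{The estimator.}
Draw an independent copy $z'$ of $z$, and put $y'=y+\varepsilon\Lambda^{-1/2}z'$ and $y''=y-\varepsilon\Lambda^{1/2}z'$. These jointly Gaussian vectors are uncorrelated, hence independent. They follow \eqref{model} with noise levels $\varepsilon'=\varepsilon\sqrt{1+1/\Lambda}$ and $\varepsilon\sqrt{1+\Lambda}$.

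Let $\bar J=\lfloor\Lambda^2\rfloor$ and $\mathcal G=(\Lambda^{-3}\mathbb Z\cap[0,\Lambda])^4$. We read $g\in\mathcal G$ as a value of $(a,1/p,1/q,M)$, and denote by $\Th_g$ the image of the corresponding ball under $\Pi_{\bar J}$. Let $f_g=f_g(y')$ be an estimator whose maximal risk over $\Th_g$ is within $\varepsilon^2$ of the minimax risk at level $\varepsilon'$. We may take $f_g=\Pi_Jf_g$, because $\Th_g$ is invariant under a change of sign of the unobserved part.

For $\omega=(g,i)\in\mathcal G\times\{0,\dots,J\}$, put $f_\omega=\Pi_if_g$ and $\pi_\omega=\Lambda^5\sigma_i^2$. There are at most $C\Lambda^{18}$ such pairs. Let $\widehat\omega$ minimize $\|f_\omega-y''\|^2+\pi_\omega$, and set $\widehat\theta^\sharp=\E(f_{\widehat\omega}\mid y)$. By Jensen's inequality, its risk is at most that of $f_{\widehat\omega}$.

\paragraph{The cost of selection.}
Fix $\omega$. For any $\omega'$, let $W_{\omega'}=\langle y''-\Pi_J\theta,f_{\omega'}-f_\omega\rangle/\|f_{\omega'}-f_\omega\|$, with $0/0=0$. By the definition of $\widehat\omega$,
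\[
\|f_{\widehat\omega}-\theta\|^2\le\|f_\omega-\theta\|^2+2W_{\widehat\omega}\|f_{\widehat\omega}-f_\omega\|+\pi_\omega-\pi_{\widehat\omega}.
\]
The second term on the right is at most $2\Lambda W_{\widehat\omega}^2+\Lambda^{-1}(\|f_{\widehat\omega}-\theta\|^2+\|f_\omega-\theta\|^2)$. Hence
\[
(1-\Lambda^{-1})\|f_{\widehat\omega}-\theta\|^2\le(1+\Lambda^{-1})\|f_\omega-\theta\|^2+2\pi_\omega+\sum_{\omega'}\big(2\Lambda W_{\omega'}^2-\pi_\omega-\pi_{\omega'}\big)_+ .
\]
Let $i,i'$ be the cut-off scales of $\omega,\omega'$, and put $\bar\sigma=\sigma_{i\vee i'}$. Given $y'$, the variable $\sqrt{2\Lambda}\,W_{\omega'}$ is centered Gaussian with variance at most $4Q\Lambda^2\bar\sigma^2$, whereas $\pi_\omega+\pi_{\omega'}\ge\Lambda^5\bar\sigma^2$. For $\xi\sim\mathcal N(0,1)$ and $V>0$, the inequality $x_+\le e^x$ gives $\E(V\xi^2-T)_+\le4\sqrt2\,Ve^{-T/(4V)}$. So the last sum has expectation at most
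\[
C\Lambda^{20}\varepsilon^22^{\delta\Lambda^2}e^{-\Lambda^3/(16Q)}\le\varepsilon^2 .
\]
We conclude that, for all $\theta$ and $\omega$,
\begin{equation}\label{agg}
R(\widehat\theta^\sharp,\theta)\le(1+C/\Lambda)\,\E\|f_\omega-\theta\|^2+C\pi_\omega .
\end{equation}

\paragraph{The choice of $\omega$.}
Consider sequences supported on the scales $j\le\bar J$. By (H), moving $a$, $1/p$ and $1/q$ by at most $\Lambda^{-3}$ changes their quasi-norm by a factor at most $\exp(C\bar J\Lambda^{-3})\le1+C/\Lambda$. After enlarging the radius accordingly, we find $g\in\mathcal G$ and $t=1+C/\Lambda\ge\varepsilon'/\varepsilon$ such that
\[
\Pi_{\bar J}\Th\subseteq\Th_g\subseteq t\,\Th .
\]
The minimax risk increases with the parameter set and with the Gaussian noise level, and it is multiplied by $t^2$ when both are multiplied by $t$. Moreover $\theta$ and $\Pi_{\bar J}\theta$ give the same data. So, for $\theta\in\Th$,
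\[
\E\|f_g-\Pi_{\bar J}\theta\|^2\le t^2\mathcal R_n(\Th)+\varepsilon^2 .
\]
Let $i_n=\lceil\beta\log_2(1/\varepsilon)\rceil\le\bar J$ and $\omega=(g,i_n\wedge J)$. Whether or not $i_n\le J$,
\[
\|f_\omega-\theta\|^2\le\|f_g-\Pi_{\bar J}\theta\|^2+\|\theta-\Pi_{i_n}\theta\|^2 .
\]
Combining this with \eqref{tailup} and \eqref{agg} gives
\[
\sup_{\theta\in\Th}R(\widehat\theta^\sharp,\theta)\le(1+C/\Lambda)\,\mathcal R_n(\Th)+C\varepsilon^{2\gamma\beta}+C\Lambda^5\varepsilon^{2-\delta\beta}.
\]
By \eqref{beta}, the last two terms are $o(\varepsilon^{2-\tau})$. By Theorem \ref{T2}(ii), they are $o(\mathcal R_n(\Th))$. \qed

\section{Proof of Theorem \ref{T4}}
The synthesis operator of a Parseval frame has norm at most one, so the upper bound follows from Theorem \ref{T2}(i).

For the lower bound, draw $\theta$ from the prior of Appendix \ref{AC}, with $\delta=0$ and $Q_0=1$, and put $f=\sum_\iota\theta_\iota\varphi_\iota$. The frame coefficients of $f$ are the image of $\theta$ under the Gram matrix, so $f\in\mathcal F$ if $c_1$ is small.

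Let $\widetilde y_\iota=\theta_\iota+\varepsilon g_\iota$ for all $\iota$, with independent standard Gaussian $g_\iota$. Given $\theta$, the Gaussian process $\phi\mapsto\sum_\iota\widetilde y_\iota\langle\varphi_\iota,\phi\rangle$ on $L^2$ has mean $\langle f,\phi\rangle$ and, by the Parseval identity, covariance $\varepsilon^2\langle\phi,\phi'\rangle$. It thus has the law of the observation \eqref{wn}. Consequently, the Bayes risk in \eqref{wn} is at least the Bayes risk given $\widetilde y$, which is
\[
\E\Big\|\sum_\iota e_\iota\varphi_\iota\Big\|_{L^2}^2,\qquad e_\iota=\theta_\iota-\E(\theta_\iota\mid\widetilde y).
\]
The law of $(\theta,\widetilde y)$ is invariant under a simultaneous change of sign of $\theta_\iota$ and $\widetilde y_\iota$, for any one index $\iota$. This change reverses $e_\iota$ and leaves the other errors fixed. Hence $\E(e_\iota e_{\iota'})=0$ for $\iota\ne\iota'$, and the last display equals $\sum_\iota\|\varphi_\iota\|_{L^2}^2\,\E e_\iota^2$. In Appendix \ref{AC} we showed that $\sum_\iota\E e_\iota^2\ge c\rho_n$. Since the norms of the atoms are bounded below, the theorem follows. \qed

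\end{document}
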